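\documentclass[secnumarabic,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{Any number of interacting fermions in a 1D harmonic trap: variational Bethe wave packets with error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct variational states for any number $N$ of spin-1/2 fermions with a delta-function interaction in a 1D harmonic trap. Each state is a Gaussian times a wave packet of Bethe functions, and obeys all the contact conditions exactly. We prove that a single packet with $N+1$ real parameters gives the ground state energy with relative error at most $12N^{-4/5}$, for every repulsion and every polarization. A corresponding bound holds for attraction. The packets also give a lower bound on the energy, and iterating the construction converges to the exact value. For few particles we give a packet with no free parameter. It is exact at zero and at infinite repulsion and, for all spin populations, recovers more than $99.9\%$ of the second-order correlation energy.
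\end{abstract}
\maketitle

\section{Introduction}

One-dimensional Fermi systems can be assembled atom by atom, and their energy has been measured from two particles upwards \cite{exp}. The theory has two solvable cases: two atoms in a harmonic trap \cite{Busch}, and any number of atoms without a trap, which is treated by the Bethe ansatz \cite{GY}. No exact solution is known when the trap and a third atom are both present.

Rubeni, Foerster and Roditi \cite{RFR} proposed using the Bethe solution as the core of a trial function for the trap. They joined a periodic Bethe function to Gaussian tails and obtained a good ground state energy for two fermions. They left the extension to more particles open, noting that the number of matching regions grows quickly. A hyperspherical version was later applied to a few bosons \cite{Wilson}.

Other trial functions have been built from pair correlations \cite{pair} or by interpolating between zero and infinite coupling \cite{Andersen}, and accurate numerical methods are available \cite{num}. Large clouds are usually treated by the Bethe ansatz in the local density approximation \cite{ABGP}, which is known to be asymptotically correct for bosons \cite{LSY}. The accuracy of the trial functions has been assessed by comparison with numerical or exact results for particular particle numbers. We know of no error estimate for them that covers all particle numbers and couplings.

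Here we carry out the program of Ref.~\cite{RFR} for arbitrary spin populations, with such an estimate. We superpose Bethe functions on the whole line and multiply by one Gaussian, so there are no regions to match and no Bethe equations to solve. For a suitable width of the Gaussian, the variational energy is exactly a logarithmic derivative of the norm of the packet. Bounds on norms then become bounds on energies.

Section 2 defines the system and Section 3 the ansatz. Section 4 contains the results for repulsive and attractive interactions, and Section 5 compares them with earlier work. The Appendix verifies the Bethe formulas.

\section{System}

We take $N_\up\ge N_\dn\ge1$ fermions, with $N=N_\up+N_\dn$, and set $\hbar=m=\omega=1$. The Hamiltonian is $H=H_B+K$, where $H_B=T+gV$ is the untrapped part and
\begin{equation}
T=-\frac12\sum_j\partial_j^2,\qquad V=\sum_{j<l}\delta(x_j-x_l),\qquad K=\frac12\sum_jx_j^2 .
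\end{equation}
The coupling of Ref.~\cite{RFR} is $c=g/2$. Operators are defined by their quadratic forms, written $H[\psi]$, $T[\psi]$, and so on. The variational energy is $\mathcal E[\psi]=H[\psi]/\|\psi\|^2$, and $E$ is the ground state energy.

A fermionic state is fixed by its values on the sector $C=\{x_1<\dots<x_N\}$. These values are spin vectors with $N_\up$ spins up. If $P_j$ exchanges spins $j$ and $j+1$, the contact conditions are
\begin{equation}
(1+P_j)\psi=0,\qquad (1-P_j)(\partial_{j+1}-\partial_j-g)\psi=0\qquad\text{at }x_j=x_{j+1}. \label{bc}
\end{equation}
Only the first condition is imposed on the form domain. With norms taken on $C$, we have $V[\psi]=\frac12\sum_j\int_{x_j=x_{j+1}}|\psi|^2\,d^{N-1}x$.

Equivalently, a state is a scalar function on the region $\Omega$ in which each species is ordered separately, and it vanishes on $\partial\Omega$. In this description the ground state can be chosen nonnegative.

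At $g=0$ the ground state $\phi_0$ is unique, with energy $E_0=(N_\up^2+N_\dn^2)/2$. The partition function is
\begin{equation}
\Tr e^{-\beta(T+K)}=e^{-\beta E_0}\prod_{\sigma=\up,\dn}\prod_{k=1}^{N_\sigma}\frac1{1-e^{-\beta k}}\le \exp\Big(-\beta E_0+\frac{\pi^2}{3\beta}\Big). \label{free}
\end{equation}
The energy $E$ increases with $g$. By monotone convergence of forms \cite{Kato}, it tends as $g\to+\infty$ to the energy of spinless fermions,
\begin{equation}
N^2/2=E_0+X,\qquad X=N_\up N_\dn .
\end{equation}

\section{Ansatz}

We use rapidities $\lambda_j=ik_j$. Yang's amplitudes $A_w(\lambda)$, one for each permutation $w$, are the spin matrices given by $A_{\rm id}=1$ and
\begin{equation}
A_{ws_j}=Y_j(\lambda_{w(j+1)}-\lambda_{w(j)})A_w,\qquad Y_j(z)=-\frac{zP_j+g}{z+g}, \label{Y}
\end{equation}
where $s_j$ transposes $j$ and $j+1$. The recursion is consistent by the Yang--Baxter equation \cite{GY}. Let $\Gamma$ be the product of the vertical lines $\operatorname{Re}\lambda_j=j\xi$, with $\xi>\max(0,-g)$. For $x,a\in C$, the kernel of $e^{-tH_B}$ is
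\begin{equation}
G_t(x,a)=\int_\Gamma\frac{d^N\lambda}{(2\pi i)^N}\,e^{t\lambda\cdot\lambda/2-\lambda\cdot a}\sum_wA_w(\lambda)\,e^{\sum_j\lambda_{w(j)}x_j}. \label{G}
\end{equation}
Formulas of this kind are known for bosons \cite{kernel} and for the Hubbard chain \cite{IFS}. A short proof of (\ref{G}) is included in the Appendix.

Our ansatz is the Bethe wave packet
\begin{equation}
\Psi_{a,\chi,t}(x)=e^{-K(x)\tan t}\,G_t(x,a)\chi ,\qquad 0<t\le1. \label{ansatz}
\end{equation}
Its parameters are the width $t$, the source positions $a\in C$, and a pattern $\chi$ of up and down spins on the sources. It satisfies (\ref{bc}), because the Gaussian is symmetric in the coordinates. We may write $\Psi_{a,\chi,t}=B_t\,\delta_a\chi$, where
\begin{equation}
B_t=e^{-K\tan t}e^{-tH_B}.
\end{equation}

States obtained by imaginary-time evolution of a classical configuration are familiar from Ref.~\cite{White} and from ground state path integrals \cite{PIGS}. The first two terms of $\tan t=t+t^3/3+\dots$ reproduce the Takahashi--Imada action \cite{TI}. We shall see that the full tangent gives exact relations.

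For few particles we use a second packet, with all its sources at the origin. Let $d=\binom{N_\up}2+\binom{N_\dn}2$. Rim\'anyi, Tarasov, Varchenko and Zinn-Justin (Ref.~\cite{RTVZ}, Sec.~3, with their $z=-\lambda$ and $h=g$) constructed a spin-valued polynomial $q(\lambda;g)$, homogeneous of degree $d$ in $(\lambda,g)$, such that
\begin{equation}
(g-z)\,q(\lambda)=(g+zP_j)\,q(s_j\lambda),\qquad z=\lambda_{j+1}-\lambda_j . \label{exch}
\end{equation}
Its component along $|\up\cdots\up\dn\cdots\dn\rangle$ is the product of $\lambda_l-\lambda_j+g$ over the pairs $j<l$ of equal spin. We define
\begin{equation}
\psi_t(x;g)=\int_\Gamma\frac{d^N\lambda}{(2\pi i)^N}\,e^{t\lambda\cdot\lambda/2-\lambda\cdot x}\,q(\lambda;g)\prod_{j<l}\frac{\lambda_l-\lambda_j}{\lambda_l-\lambda_j+g},
\qquad \Psi_*=e^{-K/3}\,\psi_{3/2}. \label{star}
\end{equation}
This is a fermionic analogue of the contour integral for bosons starting at one point \cite{BC}. It is motivated by the correspondence between local operators and trapped states in scale-invariant gases \cite{NS}. The Appendix shows that $\psi_t$ satisfies (\ref{bc}). For two fermions, $\Psi_*$ is proportional to the spin singlet times
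\begin{equation}
e^{-(x_1^2+x_2^2)/2}\Big[1-g\int_0^\infty e^{-gs-\frac23s(s+|x_1-x_2|)}\,ds\Big].
\end{equation}

\section{Results}

Put $W=N^2+Ng^2$ and
\begin{equation}
D=\begin{cases}5\,(NN_\up N_\dn)^{2/5},& g\ge0,\\ 4\,W^{3/5},& g<0.\end{cases}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{The following hold for all $N_\up\ge N_\dn\ge1$ and all real $g$.}

(a) \emph{Some packet (\ref{ansatz}) satisfies $0\le\mathcal E[\Psi_{a,\chi,t}]-E\le D$.}

(b) \emph{Let $Z(t)=\int_Ce^{-2K(x)\tan t}\operatorname{tr}G_{2t}(x,x)\,dx$, with $t$ given by (\ref{trep}) or (\ref{tatt}) according to the sign of $g$. Then $|E+(2t)^{-1}\ln Z(t)|\le D$.}

(c) \emph{For each integer $M\ge1$, some iterated packet $B_s(B_\tau^*B_\tau)^m\delta_a\chi$, with $m<2M$ and $0<s\le\tau\le1$, has energy at most $E+DM^{-4/5}$.}

\medskip
For the second theorem, write the weak-coupling expansion as $E=E_0+gV[\phi_0]-g^2E_2+O(g^3)$. The quantity $g^2E_2$ is the second-order correlation energy.

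\medskip\noindent\textbf{Theorem 2.} \emph{Fix any $N_\up\ge N_\dn\ge1$. The packet $\Psi_*$ is the exact ground state at $g=0$, and $\mathcal E[\Psi_*]-E\to0$ as $g\to+\infty$. For small $g$ of either sign,}
\begin{equation}
0\le\mathcal E[\Psi_*]-E\le\frac{g^2E_2}{1089}+O(|g|^3). \label{weak}
\end{equation}

\subsection{An inequality valid for both signs of $g$}

The proof of Theorem 1 rests on three lemmas.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $u(s)$ solve $\partial_su=-H_Bu$ in $L^2$, and put $\Psi(s)=e^{-K\tan s}u(s)$. For $0<s\le1$,}
\begin{equation}
\frac d{ds}\|\Psi(s)\|^2=-2H[\Psi(s)]. \label{key}
\end{equation}

\noindent\emph{Proof.} Let $f=e^{-K\tan s}$. Expanding $|\nabla(fu)|^2$ gives
\[
\operatorname{Re}\langle f^2u,H_Bu\rangle=H_B[fu]-\tfrac12\big\||\nabla f|u\big\|^2=H_B[\Psi]-\tan^2\!s\;K[\Psi].
\]
The derivative of $u$ contributes $-2$ times this expression. The derivative of $f$ contributes $-2(1+\tan^2s)K[\Psi]$. The sum is $-2H[\Psi]$. $\square$

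\medskip
The operator $B_t$ is Hilbert--Schmidt, by the Gaussian bound on $G_t$ in the Appendix. Define $Z_k(t)=\Tr(B_t^*B_t)^k$, so that
\begin{equation}
Z_1(t)=Z(t)=\sum_\chi\int_C\|\Psi_{a,\chi,t}\|^2\,da. \label{Z}
\end{equation}
Define also $S(\beta)=\ln\Tr e^{-\beta(H-E)}$. This function is nonnegative and decreasing.

\medskip\noindent\textbf{Lemma 2.} \emph{For $0<t\le1$ and $k\ge1$, we have $\|B_t\|\le e^{-tE}$ and}
\begin{equation}
Z_k(t)\le\Tr e^{-2ktH}=e^{-2ktE+S(2kt)} .
\end{equation}

\noindent\emph{Proof.} Take orthonormal $f_1,\dots,f_n$, and let $\mathcal G(s)$ be the Gram matrix of the vectors $B_sf_i$. It is invertible because $B_s$ is injective, and it tends to the identity as $s\to0$. By the polarized form of (\ref{key}), the derivative of $\ln\det\mathcal G$ is $-2$ times the trace of $H$ compressed to the span of these vectors.

By the variational principle this trace is at least $\epsilon_1+\dots+\epsilon_n$, where $E=\epsilon_1\le\epsilon_2\le\dots$ are the eigenvalues of $H$. Choose the $f_i$ to be eigenvectors for the largest eigenvalues $b_1\ge b_2\ge\dots$ of $B_t^*B_t$. Integration gives
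\[
b_1\cdots b_n\le e^{-2t(\epsilon_1+\dots+\epsilon_n)}\qquad\text{for every }n .
\]
The case $n=1$ is the norm bound. Inequalities between all partial products of two decreasing positive sequences imply the same inequalities between sums of their $k$th powers \cite{Simon}. This gives the trace bound. $\square$

\medskip
The last lemma shows that the norm bound is accurate to fourth order in $t$, whatever the particle number. Let $\phi$ be the normalized ground state of $H$, and put $R=\max(T[\phi],K[\phi])$.

\medskip\noindent\textbf{Lemma 3.} \emph{For $0<t\le1$,}
\begin{equation}
\|B_t\|^2\ge\exp\Big[-2t\Big(E+\frac2{15}Rt^4\Big)\Big].
\end{equation}

\noindent\emph{Proof.} We use the scalar description on $\Omega$, and write $f_L(x)=L^{-N/2}f(x/L)$. We first show that every normalized $f\ge0$ in the form domain satisfies
\begin{equation}
\ln\langle f,B_tB_t^*f\rangle\ge-\int_{-t}^tH[f_{L(s)}]\,ds,\qquad L(s)=\frac{\cos s}{\cos t}. \label{DV}
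\end{equation}
The argument is a time-dependent form of the Donsker--Varadhan estimate \cite{DV}.

It is enough to treat $f\in C_c^\infty(\Omega)$, since both sides are continuous in the form norm. We may also replace the delta function by a smooth mollifier of width $\varepsilon$. This changes the form by $O(\varepsilon^{1/2})$ times the squared $H^1$ norm, so the semigroups converge as $\varepsilon\to0$ \cite{Kato}.

Let $\tilde f\ge f$ belong to $C_c^\infty(\Omega)$ and be positive on the support of $f$. For $-t\le s\le t$ put
\[
U(s)=e^{-K\tan s}e^{-(s+t)H_B}e^{-K\tan t}\tilde f,\qquad \rho(s)=f_{L(s)}^2 .
\]
Then $U(-t)=\tilde f$ and $U(t)=B_tB_t^*\tilde f$. The function $U$ is smooth and positive on the support of $\rho$. Direct differentiation gives
\[
\partial_sU=-HU+\tan s\,(x\cdot\nabla+N/2)U,\qquad \partial_s\rho=\tan s\;\nabla\cdot(x\rho).
\]
In the derivative of $I(s)=\int\rho\ln U$ the terms containing $x\cdot\nabla\ln U$ cancel, and
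\[
I'(s)=-\int\rho\,\frac{HU}U+\frac N2\tan s\ \ge\ -H[f_{L(s)}]+\frac N2\tan s .
\]
Here we used $\int h^2\,\nabla^2U/U=\int|h\nabla\ln U-\nabla h|^2-\int|\nabla h|^2$ with $h=f_{L(s)}$. The tangent integrates to zero. By Jensen's inequality,
\[
\ln\langle f,U(t)\rangle\ge I(t)-\int f^2\ln f\ge I(t)-I(-t).
\]
Letting $\tilde f\to f$ proves (\ref{DV}).

Now choose $f=\phi_{\ell\cos t}$, with $\ell>0$, so that the integrand in (\ref{DV}) is $H[\phi_{\ell\cos s}]$. Scaling gives $H[\phi_L]=L^{-2}T[\phi]+L^{-1}gV[\phi]+L^2K[\phi]$. Since this is smallest at $L=1$,
\begin{equation}
2T[\phi]+gV[\phi]=2K[\phi]. \label{virial}
\end{equation}
Eliminating $V[\phi]$, and noting that both brackets below are nonnegative, we get
\[
H[\phi_L]-E=T[\phi]\,(L^{-1}-1)^2+K[\phi]\,(L^2+2L^{-1}-3)\le R\,(L-L^{-1})^2 .
\]
Let a bar denote the average over $[0,t]$, and put $p(t)=\overline{\cos^2s}\;\overline{\cos^{-2}s}$. For $L=\ell\cos s$ with the best $\ell$, the average of $(L-L^{-1})^2$ equals $2(\sqrt p-1)$, which is at most $p-1$. Moreover
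\[
p(t)-1=2\int_0^1\!\!\int_0^1\sinh^2|\ln\cos tv-\ln\cos tv'|\,dv\,dv' .
\]
The argument of $\sinh$ is a series in $t^2$ with nonnegative coefficients and no constant term. Hence $(p-1)/t^4$ increases with $t$. Finally,
\[
p(1)-1=\tfrac12(1+\sin1\cos1)\tan1-1=0.1327\ldots<\tfrac2{15}.\qquad\square
\]

\medskip
We now combine the lemmas. Let $\delta\ge0$ be the infimum of $\mathcal E-E$ over the packets (\ref{ansatz}), and let $0<t_1<t\le1$. By Lemma 1, the squared norm of each packet decays at a rate of at least $2(E+\delta)$. Summing over the sources in (\ref{Z}) gives
\[
\|B_t\|^2\le Z(t)\le e^{-2(t-t_1)(E+\delta)}Z(t_1).
\]
Apply Lemma 3 on the left and Lemma 2 on the right. The unknown energy $E$ cancels, leaving
\begin{equation}
(t-t_1)\,\delta\ \le\ \frac2{15}Rt^5+\frac12S(2t_1). \label{master}
\end{equation}
It remains to bound $R$ and $S$.

\subsection{Repulsive interaction, $g\ge0$}

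By (\ref{virial}), $T[\phi]\le K[\phi]$ and $E\ge2K[\phi]$. Thus $R\le N^2/4$. Since $H\ge T+K$ and $E\le E_0+X$, Eq.~(\ref{free}) gives
\[
S(\beta)\le\beta X+\frac{\pi^2}{3\beta}.
\]
Neither bound depends on $g$. Choose
\begin{equation}
t_1=\frac1{2\sqrt X},\qquad t=\Big(\frac{2\sqrt X}{N^2}\Big)^{1/5}. \label{trep}
\end{equation}
From $2N\le4X\le N^2$ we obtain $t<1$ and $t/t_1=(4X)^{3/5}N^{-2/5}\ge2^{4/5}$. Hence $t-t_1\ge0.425\,t$. The right side of (\ref{master}) is at most $(\frac1{15}+\frac12+\frac{\pi^2}6)\sqrt X<2.22\sqrt X$. Since $\sqrt X/t=2^{-1/5}(NX)^{2/5}$, we find
\[
\delta<4.6\,(NX)^{2/5}<D .
\]
This proves Theorem 1(a) for repulsion.

Using $E\ge N^2/4$ and $N/2\le X\le N^2/4$, we also have
\begin{equation}
\frac DE\le12\,N^{-4/5},\qquad \frac DX\le8\,N^{-1/5}. \label{rel}
\end{equation}
Recall that $X$ is the total change of $E$ between zero and infinite repulsion. At large $N$ the error is therefore a vanishing fraction of this change, even for a single impurity.

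\subsection{Attractive interaction, $g<0$}

Here we first need a bound on the binding energy. Fix all coordinates in $C$ except $x_j$. The wave function becomes a spin-valued function $f$ on an interval, which we take to be $[0,\ell]$.

By (\ref{bc}), $f(0)$ is a singlet in spins $j-1,j$, and $f(\ell)$ is a singlet in spins $j,j+1$. The two singlet projectors obey $\Pi\Pi'\Pi=\Pi/4$. Therefore $|\langle f(0),f(\ell)\rangle|\le b/4$, where $b=|f(0)|^2+|f(\ell)|^2$. Minimizing with fixed end values gives, for $\kappa>0$,
\[
\int_0^\ell\big(|f'|^2+\kappa^2|f|^2\big)\ge\kappa\,\frac{b\cosh\kappa\ell-2\operatorname{Re}\langle f(0),f(\ell)\rangle}{\sinh\kappa\ell}\ge\kappa b\,\frac{\cosh\kappa\ell-\frac12}{\sinh\kappa\ell}\ge\frac{\sqrt3}2\kappa b .
\]
For $j=1$ or $j=N$ the interval is a half-line, $b$ has one term, and the integral is at least $\kappa b$.

Integrate over the other coordinates and sum over $j$. Each face of $C$ is counted twice, so $T+N\kappa^2/2\ge\sqrt3\,\kappa V$. Taking $\kappa=2|g|/\sqrt3$ yields
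\begin{equation}
H\ge\tfrac12T+K-\tfrac13Ng^2 . \label{stab}
\end{equation}
Since $E\le E_0\le N^2/2$, this implies $R\le W$. The operator $\frac12T+K$ is unitarily equivalent to $(T+K)/\sqrt2$, so (\ref{free}) and (\ref{stab}) give
\[
S(\beta)\le\frac{\beta W}3+\frac{\sqrt2\,\pi^2}{3\beta}.
\]
Choose
\begin{equation}
t_1=W^{-1/2},\qquad t=W^{-1/10}. \label{tatt}
\end{equation}
As $W\ge4$, we again have $t/t_1\ge2^{4/5}$. The right side of (\ref{master}) is at most $(\frac2{15}+\frac13+\frac{\sqrt2\pi^2}{12})\sqrt W<1.64\sqrt W$. Hence $\delta<3.9\,W^{3/5}<D$, which completes Theorem 1(a).

In the usual many-body scaling, where $g/\sqrt N$ is fixed, the error is $O(N^{6/5})$ for both signs of $g$.

\subsection{Lower bound and systematic improvement}

Lemmas 2 and 3 give
\begin{equation}
-\frac{\ln Z(t)}{2t}-\frac2{15}Rt^4\ \le\ E\ \le\ -\frac{\ln Z(t)}{2t}+\frac{S(2t)}{2t}.
\end{equation}
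For the values of $t$ chosen above, $S(2t)\le S(2t_1)$, and the same estimates show that both corrections are below $D$. This proves Theorem 1(b).

For part (c), let $\delta_M$ be the infimum of $\mathcal E-E$ over the iterated packets. Each contains at most $2M$ Bethe kernels, because adjacent propagators merge. Applying Lemma 1 to $B_s(B_\tau^*B_\tau)^m\delta_a\chi$ and summing over the sources gives
\[
Z_{2m+1}(\tau)\le e^{-2\tau(E+\delta_M)}Z_{2m}(\tau),\qquad 1\le m<2M .
\]
Lemma 2 gives $Z_{2m+2}\le e^{-2\tau E}Z_{2m+1}$. Multiply these inequalities for $m=M,\dots,2M-1$. Then bound $Z_{2M}$ by Lemma 2, and $Z_{4M}\ge\|B_\tau\|^{8M}$ by Lemma 3. The result is
\[
\delta_M\le\frac8{15}R\tau^4+\frac{S(4M\tau)}{2M\tau}.
\]
Take $\tau=tM^{-1/5}$, so that $4M\tau\ge2t_1$. Then
\[
M^{4/5}\delta_M\le t^{-1}\Big[\frac8{15}Rt^5+\frac12S(2t_1)\Big].
\]
The right side is below $2.2\,(NX)^{2/5}$ for $g\ge0$ and below $2.1\,W^{3/5}$ for $g<0$. This finishes the proof of Theorem 1.

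\subsection{Limiting cases}

We now prove Theorem 2. Write $p_t(x)=(2\pi t)^{-N/2}e^{-|x|^2/2t}$ and $\Delta(x)=\prod_{j<l}(x_l-x_j)$. A harmonic homogeneous polynomial $Q$ of degree $k$ satisfies $Q(-\nabla)p_t=t^{-k}Q\,p_t$.

\emph{No interaction.} At $g=0$, Eq.~(\ref{exch}) says that $q$ is antisymmetric under the joint exchange of spins and variables. Its components are, up to sign, products of the Vandermonde determinants of the two species, and these are harmonic. Thus $\psi_t=t^{-d}q(x;0)p_t$, and $\Psi_*\propto q(x;0)e^{-K}\propto\phi_0$.

\emph{Infinite repulsion.} For $g>0$ we may move $\Gamma$ to the imaginary axes. There
\[
g^X\,q(\lambda;g)\prod_{j<l}\frac{\lambda_l-\lambda_j}{\lambda_l-\lambda_j+g}=\frac{\Delta(\lambda)\,q(\lambda/g;1)}{\prod_{j<l}[1+(\lambda_l-\lambda_j)/g]},
\]
and the denominator has modulus at least one. By dominated convergence, $g^X\psi_t$ and its derivatives converge uniformly to a multiple of $\Delta(x)p_t(x)q(0;1)$ and its derivatives. The vector $q(0;1)$ is nonzero, since one of its components equals 1.

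The factor $e^{-K/3}$ turns this into convergence in every polynomially weighted Sobolev norm. As $\Psi_*$ obeys (\ref{bc}), we have $H[\Psi_*]=\langle\Psi_*,(-\frac12\nabla^2+K)\Psi_*\rangle$ on $C$. Hence $\mathcal E[\Psi_*]$ tends to the eigenvalue $N^2/2$ of $\Delta(x)e^{-K}$, which is also the limit of $E$.

\emph{Weak interaction.} We use the imaginary-time form of a standard scaling transformation \cite{GBD}. For $\tau\le0$ put
\[
L=\frac{2e^\tau+e^{-\tau}}3,\qquad\theta=\frac{3e^\tau}{2L},\qquad\Phi_\tau(x)=L^{-N/2}e^{-(L'/L)K}\psi_\theta(x/L;g).
\]
Then $\Phi_0=\Psi_*$. Using $L''=L$ and $\theta'=L^{-2}$, direct differentiation gives
\begin{equation}
\partial_\tau\Phi=-\Big(T+K+\frac gLV\Big)\Phi, \label{ramp}
\end{equation}
where the last term means that (\ref{bc}) holds with coupling $g/L$.

By the Appendix we may expand $\Phi=\Phi^{(0)}+g\Phi^{(1)}+O(g^2)$ in the form norm. Note that $L'/L+1/(L^2\theta)=1$ and $E_0=d+N/2$. After removing an overall constant, these give $\Phi^{(0)}=e^{-E_0\tau}\phi_0$.

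Homogeneity of (\ref{star}) gives $\psi_\theta(y;g)=\theta^{-(N+d)/2}\psi_1(y/\sqrt\theta;g\sqrt\theta)$. Also $\frac12\le L^2\theta\le\frac32$ and $\sqrt\theta=O(e^\tau)$. The Gaussian bound (\ref{gauss}) therefore shows that $\|\Phi^{(1)}_\tau\|=O(e^{(1-E_0)\tau})$ as $\tau\to-\infty$.

Let $\phi_n$ be the excited states of $T+K$, with energies $E_0+\nu_n$, and put $V_n=\langle\phi_n,V\phi_0\rangle$. Project (\ref{ramp}) on $\phi_n$ at first order in $g$ and integrate from $-\infty$. The boundary term vanishes by the last estimate, so
\[
\langle\phi_n,\Phi^{(1)}_0\rangle=-\frac{V_n}{\nu_n}\,\mu(\nu_n),\qquad\mu(\nu)=\nu\int_{-\infty}^0\frac{e^{\nu\tau}}{L(\tau)}\,d\tau .
\]
The exact ground state $\phi$ is analytic in $g$ near zero \cite{Kato}. Its first-order coefficients are the same with $\mu$ replaced by 1, and $E_2=\sum_n|V_n|^2/\nu_n$. Since $(H-E)[\Psi_*]=(H-E)[\Psi_*-\phi]$, it follows that
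\begin{equation}
\mathcal E[\Psi_*]-E=g^2\sum_n\frac{|V_n|^2}{\nu_n}\,[1-\mu(\nu_n)]^2+O(|g|^3). \label{second}
\end{equation}

The function $\mu$ does not depend on the particle numbers. By parity, only the values $\nu_n=2k$ with $k=1,2,\dots$ contribute. Substituting $u=e^\tau$ gives
\[
\mu(2k)=6kI_k,\qquad I_k=\int_0^1\frac{u^{2k}\,du}{1+2u^2},\qquad I_0=\frac{\arctan\sqrt2}{\sqrt2},\qquad I_k+2I_{k+1}=\frac1{2k+1}.
\]
For $k=1,2,3,4$ the recursion gives $0.9735$, $1.0265$, $1.0301$ and $1.0276$, to four decimals. For $k\ge5$ we use
\[
\mu(2k)-1=2k\int_0^1u^{2k-1}(1-u)\,\frac{2u-1}{1+2u^2}\,du .
\]
The last fraction lies in $[-1,\frac13]$ and is negative only for $u<\frac12$. Hence $-4^{-k}\le\mu(2k)-1\le1/(6k+3)$. Thus $|1-\mu(2k)|\le1/33$ for every $k$, and (\ref{second}) gives (\ref{weak}). $\square$

\section{Comparison}

For two fermions we can compare trial functions analytically at weak coupling. Let $r=(x_2-x_1)/\sqrt2$. The exact solution \cite{Busch} has $E_2=(\ln2)/2\pi$. For a trial state $\phi_0[1+f(r)]$ with $f=O(g)$, the second-order energy is
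\[
\tfrac12\langle f'^2\rangle+g\sqrt{2/\pi}\,\big(f(0)-\langle f\rangle\big),
\]
with averages taken in $\phi_0$.

Near the free ground state, the shifted Gaussian tails of Ref.~\cite{RFR} give $f=\alpha_1|r|+\alpha_2r^2$. Here $\alpha_1\ge0$ is proportional to the length of the inner region, which itself contributes only at higher order. The unconstrained optimum of $\alpha_1$ has the sign of $g$, so $\alpha_1=0$ for attraction. The two-state interpolatory wave function of Ref.~\cite{Andersen} gives $f=\alpha_1|r|$. Minimizing, we find that the following fractions of $E_2$ are missed.

\begin{center}
\begin{tabular}{lll}
\hline
Trial function & Case & Fraction missed\\
\hline
Two-state interpolation \cite{Andersen} & $N=2$ & $1-2/(\pi\ln2)\approx8.2\%$\\
Matched Bethe function \cite{RFR} & $N=2$, $g>0$ & $1-\pi/[4(\pi-2)\ln2]\approx0.74\%$\\
Matched Bethe function \cite{RFR} & $N=2$, $g<0$ & $1-1/(4\ln2)\approx64\%$\\
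Packet $\Psi_*$ & all $N_\up,N_\dn$, both signs & $\le1/1089<0.1\%$\\
\hline
\end{tabular}
\end{center}

Pair-correlated functions \cite{pair} can be exact for $N=2$ by construction. The advantage of $\Psi_*$ is that its bound holds for every pair of spin populations.

For large $N$, the standard way to derive bounds from the local density approximation is to cut the cloud into homogeneous boxes \cite{LSY}. By power counting, $n$ boxes cost an energy of order $nN$ at their walls and of order $N^2/n^2$ from the variation of the trap. This suggests an error of order $N^{4/3}$ at best, whereas one packet achieves $N^{6/5}$.

Finally, the fourth order of the Takahashi--Imada action is well known from commutator expansions \cite{TI}. Lemmas 2 and 3 turn it into a two-sided inequality for the ground state energy with contact interactions, with an explicit constant that is independent of $N$.

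\section{Conclusion}

The Bethe ansatz and the variational principle can be combined for any number of trapped fermions. A single wave packet gives the energy with an explicit error, which is uniform in the repulsion and is relatively small at large $N$. Iterated packets converge at every $N$. The packet $\Psi_*$ has controlled behavior at weak coupling and at infinite repulsion for all spin populations.

These results have limits. Theorem 1 proves that good source positions exist but does not locate them. Its constants are conservative: for a balanced repulsive gas, $D$ falls below $X$ only from $N=22$ on. Theorem 2 is asymptotic at fixed $N$, so we have no sharp bound for a single packet with few particles at intermediate coupling. The kernel (\ref{G}) has $N!$ terms, and we make no claim about the cost of evaluating it. A numerical study of $\Psi_*$ for three to six atoms would be a natural next step.

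\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

Both Bethe integrals are superpositions of shifted Gaussians. On $\Gamma$, for $j<l$, we have
\begin{equation}
\frac1{\lambda_l-\lambda_j+g}=\int_0^\infty e^{-s_{jl}(\lambda_l-\lambda_j+g)}\,ds_{jl},\qquad
\int_\Gamma\frac{d^N\lambda}{(2\pi i)^N}\,e^{t\lambda\cdot\lambda/2-\lambda\cdot y}=p_t(y). \label{laplace}
\end{equation}
The shifts have the form $\eta=\sum_{j<l}s_{jl}(e_l-e_j)$, where the $e_j$ are the coordinate vectors. Taking the scalar product with $(1,2,\dots,N)$ shows that $\sum s_{jl}\le N^{3/2}|\eta|$. A Gaussian in $\eta$ therefore controls all the $s$ integrals, for either sign of $g$.

\emph{The kernel.} The integrand of (\ref{G}) solves the free heat equation. On the face $x_j=x_{j+1}$, pair the terms $w$ and $ws_j$. The matrix $Y_j(z)$ equals $-1$ on triplets and $(z-g)/(z+g)$ on singlets, so each pair satisfies (\ref{bc}).

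Using a reduced word for $w$, the amplitude $A_w$ has one factor $Y(\lambda_l-\lambda_j)$ for each pair $j<l$ in which $l$ precedes $j$ in the list $w(1),\dots,w(N)$. Write $Y_i(z)=-P_i-g(1-P_i)/(z+g)$ and apply (\ref{laplace}). The term $w$ becomes a finite sum of integrals of $e^{-g\sum s}\,p_t(a+\eta-y)$ with constant matrix coefficients. Here $y_{w(j)}=x_j$, and only the reversed pairs enter $\eta$.

For these pairs $y_l\le y_j$ and $a_l>a_j$, so $\eta\cdot(a-y)\ge0$. Hence
\[
|a+\eta-y|^2\ge|a-y|^2+|\eta|^2 .
\]
The rearrangement inequality gives $|a-y|\ge|a-x|$. Thus $G_t$ and its derivatives are $O(e^{-|x-a|^2/4t})$, locally uniformly in $t>0$. In particular, $G_t(\cdot,a)\chi$ belongs to the domain of $H_B$ and solves $\partial_tu=-H_Bu$.

If $w$ is not the identity, then $y\notin C$, so also $|a-y|\ge\operatorname{dist}(a,\partial C)$. Applied to $f\in C_c^\infty(C)$, these terms tend to zero in $L^2$ as $t\to0$. The identity term is $p_t(x-a)$, and it gives $f$ in the limit. Uniqueness for the evolution equation proves that $G_t$ is the kernel of $e^{-tH_B}$.

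\emph{The packet with sources at the origin.} By (\ref{laplace}),
\[
\psi_t(x;g)=\int_{s\ge0}e^{-g\sum s_{jl}}\,\big[(q\Delta)(-\nabla)\,p_t\big](x+\eta)\prod_{j<l}ds_{jl}.
\]
For $x$ in the closure of $C$ we have $x\cdot\eta\ge0$, so $|x+\eta|^2\ge|x|^2+|\eta|^2$. It follows that $\psi_t$ is entire in $g$ and solves the free heat equation. For fixed $t$ and bounded $g$, each derivative obeys
\begin{equation}
|\partial_g^k\partial_x^\alpha\psi_t(x;g)|\le A\,(1+|x|)^n\,e^{-|x|^2/2t} \label{gauss}
\end{equation}
with suitable constants $A$ and $n$.

To verify (\ref{bc}), put $z=\lambda_{j+1}-\lambda_j$. By (\ref{exch}), both $(1-P_j)q$ and $(1+P_j)q/(z+g)$ are polynomials symmetric in $\lambda_j$ and $\lambda_{j+1}$. Under the integral in (\ref{star}), the operator $\partial_{j+1}-\partial_j-g$ becomes $-(z+g)$.

In each of the two conditions the pole at $z=-g$ therefore cancels. We may move the contour of $\lambda_{j+1}$ onto that of $\lambda_j$ without meeting any other pole. At $x_j=x_{j+1}$ the integrand is then $z$ times a function symmetric in these two variables, and its integral vanishes.

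\end{document}
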